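\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\x}{\underline{x}}
\newcommand{\eu}{\operatorname{eu}}

\begin{document}

\title{Spinor states of real rational curves\\ and the Riemann-Roch formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract :}
We give a short proof that Welschinger's signed count of real rational curves
in a convex $3$-manifold, or in the blown up projective space, is independent of
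the points through which the curves pass. All walls are treated by one
computation, which compares the Riemann-Roch formula on a blown up ruled surface
with the Whitney formula on its real part. The original restriction in
anticanonical degree four is removed. When the real part is not orientable, the
computation reveals one kind of wall which has to be excluded, and two examples
show that the original statement is false without this exclusion.

\medskip
\noindent Keywords : Real rational curve, spinor state, stable map.\\
AMS Classification : 14N35, 14P25.

\section*{Introduction}

Let $X$ be a smooth connected projective $3$-manifold with a real structure
$c_X$. We assume either that $X$ is {\it convex}, meaning that
$H^1(\C P^1;u^*TX)=0$ for all $u:\C P^1\to X$, or that $X$ is $\C P^3$ blown up
at a real point. Let $d\in H_2(X;\Z)$ satisfy $(c_X)_*d=-d$ and $c_1(X)d=2k>0$.
A generic $c_X$-invariant configuration $\x$ of $k$ points lies on finitely many
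rational curves of class $d$. Suppose that $\x$ has $r\geq 1$ real points. We
may take them in one component $R$ of $\R X$, since otherwise none of the curves
is real. Given a $Pin^-$ structure $\p$ on $R$ and an orientation of $R$ at one
real point $x_k$ of $\x$, Welschinger \cite{W1} attaches to each real curve a
sign, its {\it spinor state}. Let $\chi^{d,\p}(\x)$ be the sum of these signs.

\begin{theo}\label{intro}
1) If $R$ is oriented, then $\chi^{d,\p}(\x)$ depends on $\x$ only through $r$.

2) For any $R$, the integer $\chi^{d,\p}(\x)$ is unchanged by an isotopy of $\x$
which avoids a closed set $Z$. This set is the closure of the configurations
lying on a connected curve $A_1\cup A_2$ of class $d$, with both components real
and rational, $x_k\in A_1$ and $c_1(X)A_2\equiv3 \pmod 4$. It is empty if $R$ is
orientable or if $c_1(X)d\leq4$.

3) The set $Z$ cannot be ignored. Invariance fails in bidegree $(1,2)$ in
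$\C P^1\times\C P^2$, and for conics in the real quadric of signature $(3,2)$.
\end{theo}

See \S\ref{statements} for the precise definition of $Z$. The first two parts
are the main theorem of \cite{W1} (Theorems 0.1, 2.2 and 4.1 there; we always
refer to the arXiv text), with two differences. No hypothesis on non-immersed
curves is needed when $c_1(X)d=4$. On the other hand, \cite{W1} asserts
invariance for non-orientable $R$ without excluding $Z$. We do not prove that
assertion: by the third part, it is false.

The proof in \cite{W1} determines the generic curve of each wall, including its
singularities and normal bundles. It shows that the reducible ones are regular
points of the evaluation map, adapts the path of configurations to each wall, and
then follows the framings case by case. A symplectic version is given in
\cite{W2}. For orientable $R$, Cho \cite{Cho} and Solomon \cite{Sol} obtain
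invariants as degrees of evaluation maps on spaces of discs, and Solomon
identifies his with Welschinger's, see also \cite{CZ}. That route requires
orienting determinants of Cauchy-Riemann operators, computing the signs of gluing
and conjugation, and comparing the result with spinor states.

Our proof needs neither the generic models nor this orientation theory. In a
one-parameter family of curves, the framing which defines the spinor state comes
from a meromorphic flag in the pull-back of $TX$. After blowing up the total
space, the flag gives three line bundles. Their degrees on the exceptional curves
determine the vanishing order of the Jacobian of the evaluation map, by
Riemann-Roch, and the jump of the spinor state, by the Whitney formula. A
reducible fibre is just one more exceptional curve, and cusps or tangent branches
need no attention.

We borrow from \cite{Cho,Sol} the idea of reading the count as a degree. Related
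orientation questions for stable maps are studied in \cite{W2,Pui} and, for
surfaces, in \cite{KLSW}. Lemmas \ref{tangent} and \ref{generic} are variants of
Lemma 1.2 and of part of Proposition 3.3 of \cite{W1}, and are proved here in
full. The main computation was suggested by two classical facts: the second Chern
class counts jumping lines \cite{Ba}, and Chern classes reduce to Stiefel-Whitney
classes on real parts \cite{BH}.

The first paragraph computes the differential of the evaluation map. The second
recalls spinor states and states the results, which are proved in the third. The
fourth contains the two counterexamples.

\section{Stable maps and the evaluation map}

Put $X^\circ=X$ in the convex case. In the other case, let $X^\circ$ be the
complement of the exceptional divisor.

\subsection{Moduli space of genus $0$ stable maps}\label{moduli}

\begin{lemma}\label{free}
Let $u:\C P^1\to X$ be non-constant. Then $\deg u^*TX\geq2$. If the image of $u$
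meets $X^\circ$, then $u^*TX$ is generated by its sections.
\end{lemma}

\begin{proof}
Suppose that the image meets $X^\circ$ and split $u^*TX$ into line bundles. None
has negative degree. In the convex case, its pull-back by a double cover would
have $H^1\neq0$. In the other case, global vector fields span $TX$ over
$X^\circ$. Since $du\neq0$, some summand has degree at least $2$. Finally,
$c_1(X)$ restricts on the exceptional divisor to twice the hyperplane class.
\end{proof}

Let $\Mb$ be the projective moduli space of genus $0$ stable maps
$(u,C,z_1,\dots,z_k)$ of class $d$, and let $ev:\Mb\to X^k$ be the evaluation
map. We use the following standard fact, see \cite{FP}, Theorems 1--3, and
\cite{Ko}, Theorem II.1.7 for targets which are not convex.

\begin{quote}
If $H^1(C;u^*TX)=0$, the universal deformation of the stable map has a smooth
base of dimension $c_1(X)d+k$, on which the smoothing parameters of the nodes are
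part of a coordinate system. The space $\Mb$ is locally the quotient of this base
by the finite automorphism group of the map.
\end{quote}

This holds for any class and any number of marked points. In our case the
dimension is $3k$. Call a stable map {\it admissible} if $C$ has at most two
components, each of which carries a marked point and is mapped birationally onto
a curve meeting $X^\circ$. Such a map has no automorphisms, and
$H^1(C;u^*TX)=0$ by Lemma \ref{free}. Near it, $\Mb$ is therefore smooth and has
a universal curve, and the reducible maps form a smooth, possibly empty, divisor
$\cK$. We denote by $J$ the Jacobian determinant of $ev$.

\subsection{The differential of the evaluation map}

Let $b=(u,C,z)$ be admissible. Let $\pi:U\to V$ be the universal curve over a
small neighbourhood of $b$, with its map $f:U\to X$ and its divisor
$z=z_1+\dots+z_k$ of marked points. Put $E=f^*TX$, and let $T$ be the sheaf of
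vector fields on $U$ killed by $d\pi$. It is a line bundle: near a node, where
the equation $t$ of $\cK$ pulls back to $xy$, it is generated by
$x\partial_x-y\partial_y$. It has degree $2$ on a smooth fibre and degree $1$ on
each component of a reducible one. No component is contracted, so $df:T\to E$ is
an injection of sheaves on every fibre. Put $\cN=E/T$, and let $\Theta$ be the
locally free sheaf of vector fields on $V$ tangent to $\cK$.

\begin{lemma}\label{tangent}
There is an exact sequence
$$0\to\pi_*\cN(-z)\to\Theta\xrightarrow{\ d\,ev\ }ev^*TX^k\to R^1\pi_*\cN(-z)\to0,$$
and likewise for the restriction of the family to a point or a disc in $V$.
\end{lemma}

\begin{proof}
The sheaf $G=E/T(-z)$ is flat over $V$, and $H^1(C;G|_C)=0$. So $\pi_*G$ is
locally free of rank $(2k+3)-(3-k)=3k$ and commutes with base change. In view of
the sequence $0\to\cN(-z)\to G\to E|_z\to0$, it suffices to identify $\Theta$
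with $\pi_*G$ in such a way that restriction to $z$ becomes $d\,ev$.

A section $v$ of $\Theta$ has local lifts $\tilde v$ to $U$ which are tangent to
$z$; at a node, $t\partial_t$ lifts to $x\partial_x$. Two lifts differ by a
section of $T(-z)$. Hence the $df(\tilde v)$ define a section $\kappa(v)$ of
$\pi_*G$, whose restriction to $z$ is $d\,ev(v)$. The ranks being equal, it
remains to see that $\kappa$ is injective on the fibre at $b$.

If $\kappa(v)|_C=0$, the lifts can be chosen with $df(\tilde v)=0$ along $C$.
They then agree along $C$ and trivialize the first order deformation of the
stable map in the direction $v(b)$. Thus $v(b)=0$ in $T_bV$, which settles the
case of smooth $C$. If $C$ is nodal, it follows that $v=c\,t\partial_t$ in the
fibre of $\Theta$, for some $c\in\C$. The vanishing of $\kappa(v)|_C$ near the
node then reads $c\,x\partial_x=g\,(x\partial_x-y\partial_y)$ for a function $g$
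on $C$. So $g=c$ on one branch and $g=0$ on the other, whence $c=0$.
\end{proof}

A stable map is {\it balanced} if $C$ is irreducible and $u$ is an immersion with
normal bundle $\cO(k-1)^{\oplus2}$. This is a Zariski open condition. For an
irreducible admissible map, the sheaf $\cN(-z)|_C$ has rank $2$ and degree $-2$,
so it has no sections exactly when it is $\cO(-1)^{\oplus2}$. By Lemma
\ref{tangent}, {\it an irreducible admissible map is balanced if and only if $J$
does not vanish at it}.

\section{Main results}

\subsection{Spinor states}\label{spinor}

A real vector bundle has a $Pin^-$ structure if and only if $w_2+w_1^2=0$, and
these structures then form an affine space over $H^1(\,\cdot\,;\Z/2\Z)$, see
\cite{KT}. Fix a metric and a $Pin^-$ structure $\p$ on $R$. The {\it sign} of a
loop of orthonormal frames is $+1$ if it lifts to a loop in the double cover
given by $\p$, and $-1$ otherwise.

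Let $b=(u,C,z)$ be a real balanced map with $z_k$ real and $x_k=u(z_k)\in R$. The
bundle $u^*TR$ over $\R C$ is orientable, because $\deg u^*TX$ is even. It is
thus oriented by an orientation of $T_{x_k}R$. Choose a real line subbundle of
degree $k-1$ in the normal bundle. Together with $TC$ it defines a full flag in
$u^*TX$, hence an orthogonal splitting
$$u^*TR=\ell_1\oplus\ell_2\oplus\ell_3,\qquad \ell_1=T\R C .$$
Carry an orthonormal frame $(v_1,v_2,v_3)$, with $v_i\in\ell_i$, once around
$\R C$. If $k$ is odd, this gives a loop. If $k$ is even, the frame comes back as
$(v_1,-v_2,-v_3)$, and we close the path by a positive half-turn about the
direction of travel. The {\it spinor state} $sp(b)$ is the sign of this loop.

This is the definition of \cite{W1}, \S2.2, where the half-turn is spread along
$\R C$ by means of a subbundle of degree $k-2$. Changing the initial frame
multiplies the loop by a constant matrix, and changing the direction of travel
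reverses it, so neither affects $sp(b)$. By continuity, $sp(b)$ is independent of
the starting point and of the subbundle, which varies in an $\R P^1$, and it is
locally constant in $b$. Reversing the orientation of $T_{x_k}R$ has no effect
when $k$ is odd. When $k$ is even, it changes the loop by a full turn and so
reverses $sp(b)$.

\subsection{Statement of the results}\label{statements}

Fix an involution $\tau$ of $\{1,\dots,k\}$ with $\tau(k)=k$. Conjugation,
followed by the renumbering $\tau$, defines real structures on $X^k$ and $\Mb$
for which $ev$ is real. Where there are no automorphisms, the real structure
lifts to the universal curve. Let $\Omega$ be the space of $k$-tuples of distinct
points of $X^\circ$. Let $\widehat\Omega$ be the manifold of real $\x\in\Omega$
with $x_k\in R$, equipped with an orientation of $T_{x_k}R$.

Call $\x\in\Omega$ {\it generic} if all the maps in $ev^{-1}(\x)$ are balanced.
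Generic configurations form a Zariski open set, which will be seen in
\S\ref{proof} to be dense. For generic $\x\in\widehat\Omega$, put
$$\chi^{d,\p}(\x)=\sum_{b\in ev^{-1}(\x),\ b\text{ real}}sp(b).$$
Outside a further proper algebraic subset, no $x_i$ is a multiple point of an
image curve, so that counting maps is the same as counting curves.

When a real admissible map is reducible, we always write $C=C_1\cup C_2$ with
$z_k\in C_1$. As $z_k$ is real, so are both components and the node. We put
$$n=c_1(X)\,u_*[C_2],\qquad l=\#(z\cap C_2).$$
When $C$ is irreducible, we put $C_1=C$ and $n=l=0$. Let
$Z\subset\widehat\Omega$ be the closure of the set of configurations which are
images of real admissible maps with $n\equiv3\pmod4$.

\begin{theo}\label{main}
The integer $\chi^{d,\p}(\x)$ is the same for all generic $\x$ in a connected
component of $\widehat\Omega\setminus Z$.
\end{theo}

\begin{cor}\label{cor}
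If $R$ is orientable or $c_1(X)d\leq4$, then $Z$ is empty, so that
$\chi^{d,\p}(\x)$ only depends on the component of $\widehat\Omega$ containing
$\x$. If $R$ is oriented and contains the $r$ real points of $\x$, it depends on
$\x$ only through $r$. Its absolute value is then a lower bound for the number of
real rational curves of class $d$ through any such generic $\x$.
\end{cor}

\begin{proof}
We have $n\equiv\langle w_1(R),u_*[\R C_2]\rangle\pmod2$, so $n$ is even if $R$
is orientable. By Lemma \ref{free}, $n\leq c_1(X)d-2$. This proves the first
assertion. The manifolds $R\cap X^\circ$ and $X^\circ\setminus\R X$ are
connected, and collisions of points have codimension at least three. So, after
renumbering, two configurations with $r$ real points in $R$ are joined by a path
of real configurations in $\Omega$. The orientation of $R$ lifts this path to
$\widehat\Omega$.
\end{proof}

The blown up projective space has orientable real part, so the corollary applies
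to it in every class $d$.

\section{Proof of Theorem \ref{main}}

\subsection{A dimension count}

\begin{lemma}\label{generic}
There is a closed algebraic subset $B\subset\Omega$ of codimension at least two,
invariant under the real structure and containing no generic configuration, with
the following property. Every stable map over $\Omega\setminus B$ is admissible,
and each of its components $C'$ satisfies
$|c_1(X)u_*[C']-2\,\#(z\cap C')|\leq1$.
\end{lemma}

\begin{proof}
Let $B$ be the Zariski closure in $\Omega$ of the image of the maps which fail
these conditions. They are not balanced, so only the codimension needs proof.
Finitely many classes occur as components of maps in $\Mb$. By \S\ref{moduli},
the $j$-tuples of points of $X^\circ$ lying on an irreducible rational curve of
class $e$ depend on at most $c_1(X)e+j$ parameters. Their codimension in $X^j$ is
thus at least
\begin{equation}\label{codim}
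2j-c_1(X)e .
\end{equation}

Suppose that a non-constant component is a multiple cover or misses $X^\circ$. By
Lemma \ref{free}, the reduced image curves which meet $X^\circ$ have total
anticanonical degree at most $2k-2$. Distribute the $k$ points among them and add
up (\ref{codim}): the configuration lies in a set of codimension at least two.

All other maps have $H^1(C;u^*TX)=0$, so those with two nodes or more form a
family of dimension at most $3k-2$. If there is one node, neither component is
constant, for it would carry two marked points with the same image. The numbers
(\ref{codim}) of the two components add up to zero. So, outside a set of
configurations of codimension two, both lie in $\{-1,0,1\}$. Each component then
has a marked point, since its anticanonical degree is at least $2$.
\end{proof}

\subsection{The count as a degree}\label{proof}

The following formula covers all walls. It is proved in \S\ref{wallproof}.

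\begin{prop}\label{wall}
Let $t\in\Delta\mapsto b_t\in\Mb$ be a real holomorphic disc such that
$b_0=(u,C,z)$ is admissible, $u(z_k)\in R$, and $b_t$ is balanced for $t\neq0$.
If $C$ is reducible, assume that the disc is transverse to $\cK$. Let $m$ be the
vanishing order of $J(b_t)$ at $0$. Orient $R$ at the last marked point,
continuously in real $t$. Then, for small $\eta>0$,
$$sp(b_\eta)\,sp(b_{-\eta})=(-1)^{m+\epsilon},\qquad
\epsilon=\frac{n(n-1)}2+l(n+1).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The space $ev^{-1}(\Omega\setminus B)$ is smooth of dimension $3k$. Discard its
connected components on which $J$ vanishes identically; their images are nowhere
dense and contain no generic configuration. Call the rest $M$. The non-balanced
maps in $M$ form the hypersurface $W=\cK\cup\{J=0\}$. In particular, generic
configurations are dense. Add to $B$ the image of the singular locus of $W$,
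which has codimension at least two, and shrink $M$ accordingly. Now $W$ is
smooth. Pulling back the real part of $M$ gives a proper map between manifolds of
the same dimension,
$$ev:\widehat M\to\widehat\Omega\setminus(B\cup Z).$$

Away from $W$, orient the line bundle
$\mathrm{Hom}(\det T\widehat M,ev^*\det T\widehat\Omega)$ by its section
$sp\cdot J$. We claim that this orientation extends across $W$. At a point of
$\widehat M$ lying in $W$, choose real coordinates in which $W=\{t=0\}$, so that
$J$ is $t^m$ times a unit. If $n$ is even, then $n=2l$ by Lemma \ref{generic},
and $\epsilon=4l^2$ is even. If $n$ is odd, then $n\equiv1\pmod4$ because we are
outside $Z$, and $\epsilon$ is again even. By Proposition \ref{wall}, the signs
of $sp$ and of $J$ are both multiplied by $(-1)^m$ across $W$. This proves the
claim.

The proper map $ev$ is thus relatively oriented, so it has a degree over each
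connected component of its target. At a generic $\x$, each preimage $b$
contributes $sp(b)$, and the degree is $\chi^{d,\p}(\x)$. Finally, the real part
of $B$ has codimension at least two, so it disconnects no component of
$\widehat\Omega\setminus Z$.
\end{proof}

\subsection{Proof of Proposition \ref{wall}}\label{wallproof}

We shrink $\Delta$ whenever needed. The facts on blow ups and the Riemann-Roch
formula for a compact divisor in a smooth surface can be found in \cite{BHPV}.

\subsubsection{Three line bundles}

Let $\pi:S\to\Delta$ be the restriction of the universal curve. By
transversality, $S$ is a smooth surface. If $C$ is reducible, $C_2$ is a real
$(-1)$-curve, which we can contract. In both cases we obtain a smooth
$\C P^1$-fibration with the real section $z_k$, that is $\C P^1\times\Delta$ with
its standard real structure.

The real coherent sheaf $\pi_*\cN(-z_1-\dots-z_{k-1})$ has fibre
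$H^0(\C P^1;\cO^{\oplus2})$ at $t\neq0$. Choose a real section $s$ of it near $0$
which does not vanish for $t\neq0$. It spans a subbundle of degree $k-1$ in the
normal bundle of every $b_t$, $t\neq0$. Outside the central fibre we thus get a
full flag in $E$, which for real $t$ is a flag as in \S\ref{spinor}.

This flag is meromorphic on $S$. Indeed, it is locally given by $df(\xi)$ and
$df(\xi)\wedge s$, where $\xi$ generates $T$. Blow up its points of indeterminacy
repeatedly until none is left. They lie over $t=0$ and form at each stage a
finite set invariant under conjugation. We obtain real morphisms
$$\widetilde S\to S\to\C P^1\times\Delta,$$
and keep the notations $E$, $T$, $z$ for the pull-backs to $\widetilde S$. There,
$E$ has a real flag of subbundles. Let $L_1\subset E$, $L_2$, $L_3$ be the
successive quotients. Their degrees on a general fibre are $2$, $k-1$, $k-1$.

Let $F$ be the central fibre of $\widetilde S$, and let $e_j$ be the total
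transforms of the exceptional curves of $\widetilde S\to\C P^1\times\Delta$. The
index $j=0$ is reserved for $C_2$ and is absent if $C$ is irreducible. With $K$
the canonical class, we have
$$e_i\cdot e_j=-\delta_{ij},\quad K\cdot e_j=-1,\quad F\cdot e_j=F^2=0,\quad K\cdot F=-2 .$$
Put
$$a_{ij}=L_i\cdot e_j,\qquad s_j=a_{1j}+a_{2j}+a_{3j},\qquad
\sigma_j=a_{1j}a_{2j}+a_{1j}a_{3j}+a_{2j}a_{3j}.$$
Since $\det E$, $T$ and $z$ come from $S$,
\begin{equation}\label{degrees}
(s_j,\ T\cdot e_j,\ z\cdot e_j)=
\begin{cases}(n,1,l)&\text{if }j=0,\\ (0,0,0)&\text{if }j\geq1.\end{cases}
\end{equation}
We now express both $m$ and the product of the spinor states in terms of
$\sum_j\sigma_j$.

\subsubsection{The order of the Jacobian}

Write $\eu=h^0-h^1$ for sheaves on $\widetilde S$ with finite dimensional
cohomology. Put $q(a)=a(a+1)/2$ and, for a line bundle $A$, put
$Q(A)=\sum_jq(A\cdot e_j)$. An effective divisor supported in the central fibre
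can be written $D=\mu F+\sum\mu_je_j$, where $\mu$ is its multiplicity along the
strict transform of $C_1$. The Riemann-Roch formula gives
\begin{equation}\label{RR}
\eu\big(A(D)/A\big)=A\cdot D+\tfrac12D\cdot(D-K)=\mu\,(A\cdot F+1)+Q(A)-Q(A(D)).
\end{equation}

We have $L_1=T(D)$, where $D$ is the zero divisor of $df:T\to L_1$. Here $\mu=0$,
because $u$ is not constant on $C_1$. Hence
$$\eu\big(L_1(-z)/T(-z)\big)=Q(T(-z))-Q(L_1(-z)).$$
For $i=2,3$, the bundle $L_i(z_k-z)$ is trivial on the fibres over $t\neq0$. It
therefore has a section vanishing only in the central fibre, so that
$L_i(-z)=A(D)$ with $A=\cO(-z_k)$. This $A$ is the pull-back of $\cO(-1)$ from
$\C P^1\times\Delta$. It has no cohomology, $Q(A)=0$ and $A\cdot F=-1$. Hence
(\ref{RR}) gives
$$\eu(L_i(-z))=-Q(L_i(-z)),\qquad i=2,3 .$$

These three sheaves are the successive quotients of a filtration of
$E(-z)/T(-z)$. Blowing up preserves the cohomology of the vector bundles $E(-z)$
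and $T(-z)$, hence that of their quotient, which is thus given by Lemma
\ref{tangent}. Let $\nu\in\{0,1\}$ be the number of nodes of $C$. The determinant
of $d\,ev$ on $\Theta|_\Delta$ vanishes to order $m+\nu$, so $h^0=0$ and
$h^1=m+\nu$. We conclude that
$$m+\nu=\sum_{i=1}^3Q(L_i(-z))-Q(T(-z)).$$
Expand the right hand side using (\ref{degrees}) and $q(a+b)=q(a)+q(b)+ab$. An
index $j\geq1$ contributes $q(s_j)-\sigma_j=-\sigma_j$. The index $0$, present
when $\nu=1$, contributes
$$\sum_{i=1}^3q(a_{i0}-l)-q(1-l)=q(n)-\sigma_0-nl+l^2-1 .$$
For both values of $\nu$, therefore,
\begin{equation}\label{complex}
m\equiv\sum_j\sigma_j+\frac{n(n+1)}2+l(n+1)\pmod2 .
\end{equation}

\subsubsection{The product of the spinor states}

The real part of $\widetilde S$ over $[-\eta,\eta]$ is the annulus
$\R P^1\times[-\eta,\eta]$ blown up at the real centres. On it, the flag splits
the pull-back of $TR$ orthogonally as $\ell_1\oplus\ell_2\oplus\ell_3$, with
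$\ell_i\cong\R L_i$. Choose $p\in\R P^1$ close to $z_k(0)$, such that $(p,0)$ is
neither a centre nor a critical point of $u|_{C_1}$. Along the arc
$I=\{p\}\times[-\eta,\eta]$, the bundle $TR$ is continuously oriented by the
orientation at $z_k$, and $\ell_1$ by a direction of travel on $\R P^1$. So the
positive half-turn about $\ell_1$ is defined continuously along $I$.

Cut the surface along $I$. The result $\Sigma$ is a rectangle blown up at
interior points. Each $\ell_i$ is trivial on the circle $\partial\Sigma$, since
this circle bounds. Unit sections of the $\ell_i$ thus form a loop of frames
$\phi$ over $\partial\Sigma$.

The sign of $\phi$ is $sp(b_\eta)\,sp(b_{-\eta})$. Indeed, over the sides
$t=\pm\eta$, it consists of the paths of frames of \S\ref{spinor}. If $k$ is odd,
the frames over the two copies of $I$ coincide and cancel. If $k$ is even, they
differ by the half-turn about $\ell_1$. Performing this half-turn along the whole
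of one copy is a homotopy which makes them coincide and inserts the two closing
half-turns at $t=\pm\eta$.

Glue a disc to $\partial\Sigma$ to get a closed surface $\widehat\Sigma$, and
extend each $\ell_i$ over the disc by means of its trivialization. The loop
$\phi$ has sign $+1$ if and only if the pull-back of $\p$ extends over the disc.
Any other $Pin^-$ structure over $\Sigma$ gives $\phi$ the same sign, because
every class in $H^1(\Sigma;\Z/2\Z)$ vanishes on $\partial\Sigma$. So the sign is
$+1$ exactly when $\bigoplus\ell_i$ has a $Pin^-$ structure over
$\widehat\Sigma$. In other words,
$$sp(b_\eta)\,sp(b_{-\eta})=(-1)^w,\qquad
w=\big\langle(w_2+w_1^2)(\ell_1\oplus\ell_2\oplus\ell_3),[\widehat\Sigma]\big\rangle .$$

For a real centre, let $\R e_j$ be the mod $2$ cycle formed by the real parts of
the components of $e_j$, with their multiplicities. For every real line bundle
$A$ we have $\langle w_1(\R A),\R e_j\rangle\equiv A\cdot e_j$, since non-real
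components, zeros and poles come in pairs. The surface $\widehat\Sigma$ is a
sphere with one cross-cap for each real centre. The $\R e_j$ therefore form an
orthonormal basis of $H_1(\widehat\Sigma;\Z/2\Z)$, on which $w_1(\ell_i)$ takes
the values $a_{ij}$. The Whitney formula gives
\begin{equation}\label{real}
w\equiv\sum_{j\text{ real}}(\sigma_j+s_j^2)\equiv\sum_j\sigma_j+n\pmod2 .
\end{equation}
The second congruence uses (\ref{degrees}) and the fact that conjugate centres
have the same $\sigma_j$. Comparing (\ref{complex}) with (\ref{real}), we get
$w\equiv m+\epsilon$. \qed

\section{A study of the non-orientable case}

We prove the third part of Theorem \ref{intro}. Both manifolds below are
homogeneous, hence convex, and all the marked points are real.

\subsection{Curves of bidegree $(1,2)$ in $\C P^1\times\C P^2$}

This example does not use Proposition \ref{wall}. Here $R=\R P^1\times\R P^2$,
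$c_1(X)d=8$ and $k=4$. An irreducible curve of class $d$ is the graph of a map
$\C P^1\to\C P^2$ given by three quadratic polynomials. Let $x_i=(t_i,p_i)$ be
four generic real points. Choose coordinates in which the $t_i$ are finite,
$p_1,p_2,p_3$ are the coordinate points and $p_4=[1:1:1]$. The first three points
prescribe the roots of the polynomials, and the fourth prescribes the ratios of
their leading coefficients. So there is exactly one curve through $\x$, the graph
of the real map
$$t\mapsto\Big[\frac{t_4-t_1}{t-t_1}:\frac{t_4-t_2}{t-t_2}:\frac{t_4-t_3}{t-t_3}\Big].$$
Hence $\chi^{d,\p}(\x)=\pm1$. Since $k$ is even, the two orientations of
$T_{x_4}R$ give opposite values. Yet they define points of the same component of
$\widehat\Omega$, as one sees by moving $x_4$ along a loop which reverses the
orientation of $R$. This contradicts Theorem 2.2 of \cite{W1}. It also
contradicts Corollary 2.3 there, by which the number of complex curves would be
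even.

\subsection{Conics in the quadric of signature $(3,2)$}

The failure also occurs for odd $k$, where orientations play no role. Let $X$ be
the quadric $y_0^2+y_1^2+y_2^2=y_3^2+y_4^2$ in $\C P^4$ and let $d$ be the class
of a conic, so that $k=3$. Three generic points lie on exactly one conic, the
section of $X$ by the plane they span.

Take distinct real points $x_1,x_2$ on a real line $A_2\subset X$, and a real
point $x_3\in X$ orthogonal to neither of them. Their plane cuts $X$ along $A_2$
and a second real line $A_1$ through $x_3$, and the two lines meet away from the
$x_i$. This is a real admissible map with $n=3$ and $l=2$. Plane sections provide
a local inverse of $ev$ near it, so $m=0$. Since $\epsilon=11$ is odd,
Proposition \ref{wall} shows that $\chi^{d,\p}$ equals $+1$ on one side of this
wall and $-1$ on the other.

\begin{rem}
The step of \cite{W1} which fails is the last case in the proof of Proposition
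3.7, where the real parts of both components reverse the orientation of $R$.
There $n$ is odd and $m=0$, and by Proposition \ref{wall} the spinor state is
preserved only if $n\equiv1\pmod4$. When $Z$ is not empty, contributions of
different curves might still cancel in particular classes $d$. We make no claim
about this.
\end{rem}

\end{document}
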